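\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator*{\LIM}{LIM}
\numberwithin{equation}{section}

\begin{document}

\title[]{Infinite-dimensional symplectic and orthogonal groups over finite fields and marked Thoma parameters}
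\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenca and Olshanski asked for the ergodic coadjoint-invariant Radon measures of the infinite-dimensional classical groups over a finite field. We treat the symplectic and orthogonal groups in odd characteristic. To each ergodic measure we attach a Thoma parameter $(\alpha,\beta,\gamma)$ with discrete marks, and we show that every marked parameter occurs.

The main results are two uniqueness theorems. First, the Plancherel measure is the only one with $\alpha=\beta=0$. This classifies the ergodic measures with finitely many nonzero $\alpha_i,\beta_i$ and arbitrary $\gamma$. Second, for infinite sequences and $\gamma=0$, the marked parameter determines the measure under a sparseness condition. That condition holds for all exponentially decaying sequences and on a dense $G_\delta$ subset of the Thoma simplex. Uniqueness for the remaining parameters is left open.
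\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Let $\F=\F_q$ with $q$ odd, and put $t=q^{-1}$. Let $V_0$ be the zero symplectic space or one of the four anisotropic orthogonal spaces over $\F$. Let $V_n$ be the sum of $V_0$ and $n$ hyperbolic planes $\langle \mathbf e_{-i},\mathbf e_i\rangle$. We order a basis as $\mathbf e_{-n},\dots,\mathbf e_{-1}$, a basis of $V_0$, $\mathbf e_1,\dots,\mathbf e_n$.

The full isometry groups $G(V_n)$ have an inductive limit $G$. It acts by conjugation on the locally compact space $\mathbb L$ of two-sided infinite skew-adjoint matrices with finitely many nonzero entries on or below the diagonal. This is the coadjoint action of Cuenca and Olshanski \cite{CO1}, who posed the following problem for all classical series.

\begin{problem}\label{prob}
Describe the ergodic $G$-invariant Radon measures on $\mathbb L$.
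\end{problem}

\subsection{Motivation}
These measures are the Lie algebra counterpart of the traces studied by Gorin, Kerov, and Vershik \cite{GKV}. For general linear groups, the problem was solved in \cite{CO1} by means of Matveev's proof \cite{Mat} of Kerov's conjecture. For unitary groups, \cite{CO1} turned it into a question about Hall--Littlewood functions with a negative parameter, and \cite{CO2,CO3} constructed large families of solutions.

We know of no published classification for symplectic or orthogonal groups. Their nilpotent classes are indexed by signed diagrams, so the branching rule (cf.\ Kim \cite{Kim}) is not a Pieri rule for Hall--Littlewood functions. Our approach uses only the action of the Hall algebra on class functions and some geometry of forms.

\subsection{The results}

\subsubsection{}
Problem \ref{prob} reduces to measures on \emph{pronilpotent} matrices, those whose large central blocks are nilpotent (Proposition \ref{red}). An ergodic measure of this kind has a parameter $\om=(\alpha,\beta,\gamma)$ in the Thoma simplex
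\[
\Omega=\Bigl\{\alpha_1\ge\alpha_2\ge\dots\ge0,\ \ \beta_1\ge\beta_2\ge\dots\ge0,\ \ \gamma\ge0:\ (1-t)\sum\alpha_i+\sum\beta_i+\gamma=1\Bigr\}.
\]
Call the distinct nonzero values of the $\alpha_i$ \emph{row letters}, and those of the $\beta_i$ \emph{column letters}. The measure also assigns a \emph{mark} to each letter (Definition \ref{marks}).

For a row letter of multiplicity $d$, the mark is an anisotropic diagonal Hermitian form over $\F((z))$, of dimension $\equiv d \pmod 2$, with entries taken modulo norms. There are two marks for odd $d$ and three for even $d$.

For a column letter whose last occurrence is $\beta_k$, the mark is a Witt class over $\F$. It has the symmetry type of $V_0$ if $k$ is even, and the opposite type if $k$ is odd. So there are four marks or one.

A letter of even multiplicity has one trivial mark. A letter that does not carry a trivial mark is called \emph{essential}.

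\begin{theorem}\label{main}
Consider the ergodic invariant Radon measures on pronilpotent matrices, up to scalar factors.

{\rm(i)} Each of them has a marked parameter, and every marked parameter occurs.

{\rm(ii)} A marked parameter with finitely many essential letters, and any $\gamma\ge0$, belongs to exactly one measure. In particular, exactly one measure has $\alpha=\beta=0$.

{\rm(iii)} The same holds if $\gamma=0$ and the essential letters $x_1,x_2,\dots$ satisfy
\begin{equation}\label{sparse}
\liminf_{y\to0}\ \sum_i\frac{x_iy}{(x_i-y)^2}<\infty .
\end{equation}
\end{theorem}

In cases (ii) and (iii) the measure is constructed explicitly in Section \ref{sfinal}. Condition \eqref{sparse} holds if $\alpha$ and $\beta$ decay exponentially, and (iii) applies on a dense $G_\delta$ subset of $\Omega$ (Remark \ref{generic}). It also yields the ergodic decomposition of the Haar measure, which is not ergodic, in contrast with the general linear case.

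The theorem falls short of a full solution of Problem \ref{prob}. If there are infinitely many essential letters, and either $\gamma>0$ or \eqref{sparse} fails, we prove existence but not uniqueness.

\subsubsection{}
Sections \ref{sprel}--\ref{sfinal} derive Theorem \ref{main} from Proposition \ref{key} and Theorem \ref{planch}, whose proofs are deferred to Sections \ref{srow}--\ref{splanch}.

Several ingredients are borrowed. The parameter $\om$ comes from the argument of the Kerov--Vershik ring theorem \cite{Ke}. Removing the largest letter imitates the removal of poles in \cite{AESW,Mat}. Our induction operators are the analogue of Kerov's mixing construction as adapted in \cite{CO2,CO3}. The row operators are modelled on Hironaka's spherical functions \cite{Hi} and on the corner processes of Shen and Van Peski \cite{SVP}. The column operators use the moment maps of Kraft and Procesi \cite{KP}, and their intertwining relation is a counting version of Kudla's computation \cite{Ku}.

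\section{Nilpotent classes: preliminaries}\label{sprel}

\subsection{Objects and towers}
Put $O=\F[[z]]$. A \emph{module} is a finite $O$-module $N$, and $|N|$ is its dimension over $\F$. Its rows and columns are those of its Jordan type $\lambda$. We write $C_k=O/z^kO$, and $\F^k$ for the module on which $z$ acts by zero.

An \emph{object} of type $\ep=\pm1$ is a space $V$ with a nondegenerate $\ep$-symmetric form and a nilpotent skew-adjoint operator $X$. We denote it by $M=(V,X)$ and let $z$ act as $X$. The following facts are classical \cite[Ch.~IV]{SS}. An object is an orthogonal sum of pieces $U_k\otimes C_k$, where $U_k$ carries a form of type $\ep_k=(-1)^{k-1}\ep$. The spaces $U_k$ determine $M$, and
\begin{equation}\label{aut}
|\Aut M|=q^{\zeta(M)}\prod_k\frac{|G(U_k)|}{q^{\dim G(U_k)}},\qquad \zeta(M)=\frac12\sum_k\lambda'_k(\lambda'_k-\ep_k).
\end{equation}
(For groups, $|\cdot|$ means order.) Each factor of the product lies between two positive absolute constants.

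If $S\subset M$ is an isotropic submodule, $S^\perp/S$ is a \emph{reduction} of $M$. The isomorphism classes of objects with a given type and Witt class form a \emph{tower}. There are five towers. Every object reduces to the \emph{root} $o$ of its tower, an anisotropic space with $X=0$. Let $\delta$ be the indicator function of the root.

\subsection{Random extensions}
Let $N$ be a module with operator $A$. Let $\mathfrak n$ be the nilradical of the stabilizer of $N$ in the Lie algebra of $N\oplus V\oplus N^*$; its dimension is $|N||M|+|N|(|N|-\ep)/2$. Adding a uniformly random element of $\mathfrak n$ to $A\oplus X\oplus(-A^*)$ gives a random object $N*M$. Put $T_Nf(M)=\E f(N*M)$ and $T=T_{\F}$. By double counting and Witt's theorem,
\begin{equation}\label{prob1}
\Pr(N*M\cong E)=\frac{|\Aut N||\Aut M|}{|\Aut E|}\,\#\{S\subset E:\ S\cong N,\ S^\perp/S\cong M\}.
\end{equation}

Let $Q_\lambda\in\Sym$ be the Hall--Littlewood functions with parameter $t$, and put $[N]=t^{-n(\lambda)}Q_\lambda$. By \cite[Ch.~II, III]{Mac}, the product $[N][N']$ is the mean of $[N'']$ over a uniformly random extension $N''$ of $N$ by $N'$. The coproduct of $[N]$ is $\sum_{S\subset N}[S]\otimes[N/S]$. Hence $[N]\mapsto T_N$ is a representation of $\Sym$. For a functional $\rho$ on $\Sym$ we write $\rho(N)=\rho([N])$.

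\subsection{Spectra}
A \emph{spectrum} is a homomorphism $\om:\Sym\to\mathbb R$ that is nonnegative on all $[N]$. Matveev's theorem \cite{Mat} says that the spectra are given by
\begin{equation}\label{gen}
\sum_k\om(Q_k)u^k=e^{\gamma u}\prod_i\frac{1-t\alpha_iu}{1-\alpha_iu}\prod_i(1+\beta_iu),
\end{equation}
with nonnegative summable parameters. Those with $\om(Q_1)=1$ form $\Omega$. They are the extreme points of the simplex of functionals $\rho\ge0$ with $\rho(1)=1$ and $\rho(Q_1\,\cdot)=\rho$; see \cite[Sect.~4]{CO1}.

We add and subtract homomorphisms by multiplying and dividing their series \eqref{gen}. Addition is dual to the coproduct. Let $\pi_\gamma$ be the spectrum $(0,0,\gamma)$, and $\om_x$ the spectrum consisting of a single letter $x$. According to the \emph{kind} of $x$, we have
\begin{align*}
&\text{row:}&&\om_x(C_k)=(1-t)x^k,&&\Pi_x:=\textstyle\sum_k x^{-k}Q_k;\\
&\text{column:}&&\om_x(\F^k)=q^{k(k-1)/2}x^k,&&\Pi_x:=\textstyle\sum_k x^{-k}e_k .
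\end{align*}
Here $k\ge1$ in the first formulas, and $\om_x$ vanishes on all other nonzero modules. If $x$ is the largest letter of its kind in $\om$ and has multiplicity $d$, then the only singularity of $y\mapsto\om(\Pi_y)$ in $|y|\ge x$ is a pole of order $d$ at $x$. The Cauchy identity reads
\begin{equation}\label{cauchy}
\prod_i\Pi_{x_i}=\sum_N\frac{\tilde\om(N)\,[N]}{|\Aut N|},\qquad\tilde\om=\sum_i\om_{q/x_i}.
\end{equation}

\section{Invariant measures: generalities}

\subsection{Harmonic functions}
A function $f\ge0$ on a tower is \emph{harmonic} if $Tf=f$.

\begin{proposition}\label{red}
The cone of invariant Radon measures on $\mathbb L$ is a countable product of cones of harmonic functions on towers. The measures on pronilpotent matrices form one factor, attached to the tower of $V_0$.
\end{proposition}

\begin{proof}
We follow \cite[Sect.~3, 5]{CO1}. Consider the matrices with a given central block $X$ that are strictly upper triangular outside it. Let $f(X)$ be the mass of this cylinder divided by its Haar measure. Invariant Radon measures correspond to class functions $f\ge0$ equal to their mean over one-step extensions.

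Split $X$ into an invertible part and a nilpotent part $M$. In an extension, the components along the invertible part can be conjugated away, and this only translates the corner entry. So the class of the invertible part never changes. For each such class, $f$ is a harmonic function of $M$ on one tower.
\end{proof}

Ergodic measures correspond to extreme rays, and each harmonic function is a unique mixture of extreme ones \cite[Sect.~3.3, 4.1]{CO1}.

Let $\HH(\om)$ be the cone of functions $f\ge0$ on a given tower such that $T_Nf=\om(N)f$ for all $N$. Multiplying $f$ by $r^{|M|/2}$ multiplies $\alpha,\beta,\gamma$ by $r$. Clearly
\begin{equation}\label{harn}
\Pr(N*M\cong E)\,f(E)\le\om(N)f(M).
\end{equation}
Thus $\{f(o)=1\}$ is a compact base of $\HH(\om)$, and $\HH(0)$ is spanned by $\delta$. Also, a solution with values in $[0,\infty]$ is finite as soon as $f(o)<\infty$.

\begin{lemma}\label{face}
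Every extreme harmonic function lies in $\HH(\om)$ for some $\om\in\Omega$. Each of these cones is a face of the cone of harmonic functions.
\end{lemma}

\begin{proof}
The function $T_Nf$ is harmonic and at most $CT^{|N|}f=Cf$. If $f$ is extreme, $T_Nf$ is therefore a multiple of $f$, and the multipliers form a spectrum. If $f\in\HH(\om)$ is a mixture of extreme functions, then evaluating $T_Nf$ at $o$ writes $\om$ as a mixture of their spectra. Since $\om$ is extreme, almost all of them equal $\om$.
\end{proof}

\subsection{Induction}
For a functional $\rho$ put $I_\rho f(M)=\sum_S\rho(S)f(S^\perp/S)$, summed over isotropic submodules. With $\langle f,g\rangle=\sum_M f(M)g(M)/|\Aut M|$, formula \eqref{prob1} gives
\begin{equation}\label{adj}
\langle f,I_\rho g\rangle=\sum_N\frac{\rho(N)}{|\Aut N|}\langle T_Nf,g\rangle .
\end{equation}

\begin{lemma}[cf.\ \cite{CO2}]\label{mackey}
Let $\rho$ be a homomorphism. Then $I_\rho^{-1}=I_{-\rho}$, and $I_\rho$ sends eigenfunctions with eigenvalue $\om$ to eigenfunctions with eigenvalue $\om+2\rho$.
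\end{lemma}

\begin{proof}
Reduction is transitive, so $I_\rho I_{\rho'}=I_{\rho+\rho'}$. Next, sort the isotropic subspaces $S\subset N\oplus V\oplus N^*$ by their graded pieces $N_1$, $S_0$, $(N/N_2)^*$, where $N_1\subset N_2\subset N$. Those with given pieces form one orbit of the unipotent radical. If the pieces are submodules, $S$ is invariant with probability inverse to the size of this orbit; otherwise it is never invariant.

Given invariance, $S$ is a uniformly random extension of its pieces. Independently, $S^\perp/S$ has the law of $(N_2/N_1)*(S_0^\perp/S_0)$. Hence $T_NI_\rho=\sum\rho(N_1)\rho(N/N_2)I_\rho T_{N_2/N_1}$.
\end{proof}

\subsection{A priori estimates}
Put $\nu(M)=q^{\zeta(M)/2-|M|/4}$. For $f\in\HH(\om)$ write $\varphi=f/\nu$. We use two reductions $E\to M$.

A \emph{column move} is possible when $U_k$ has an isotropic subspace of dimension $j$. It removes $2j$ boxes from column $k$, and we put $N=\F^j$.

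A \emph{row move} is possible when $U_l\ne0$ is orthogonal, $l\ge2j$, and no row length lies strictly between $l-2j$ and $l$. It shortens a cyclic orthogonal summand of length $l$ by $2j$, and we put $N=C_j$.

\begin{lemma}\label{moves}
For both moves, $\Pr(N*M\cong E)\ge c\,t^{-n(\lambda)}\nu(M)/\nu(E)$, where $\lambda$ is the type of $N$ and $c=c(q)>0$. Hence $\varphi(E)\le C\om(e_j)\varphi(M)$ and $\varphi(E)\le C\om(Q_j)\varphi(M)$, respectively.
\end{lemma}

\begin{proof}
For a column move put $H=\lambda'_k(E)$. Take $S\subset\ker X\cap X^{k-1}E$ projecting isomorphically onto an isotropic subspace of $U_k$. There are at least $cq^{jH-j(3j+\ep_k)/2}$ choices, and $\zeta(E)-\zeta(M)=2jH-2j^2-j\ep_k$.

For a row move put $H=\lambda'_l(E)$. Take $S=Oz^{l-j}y$, where $y$ generates a summand of the given class. There are at least $cq^{j(H-1)}$ choices, and $\zeta(E)-\zeta(M)=j(2H-1)$.

Now use \eqref{aut}, \eqref{prob1} and \eqref{harn}, noting that at most two of the spaces $U_i$ change.
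\end{proof}

\begin{lemma}\label{sharp}
Let $\om(Q_1)\le D$, $\alpha_1,\beta_1\le\theta\le1$, and $\eta>0$. Then $\varphi(E)\le C(\theta+\eta)^{|E|/2}f(o)$, where $C$ depends only on $q,D,\eta$.
\end{lemma}

\begin{proof}
By \eqref{harn} and induction, it suffices to find, for each large $E$, a proper reduction $M$ with $\varphi(E)\le(\theta+\eta)^{(|E|-|M|)/2}\varphi(M)$. The generating series give $\om(Q_j),\om(e_j)\le C(\theta+\eta/2)^j$ uniformly.

If some $U_k$ is large, a column move does it. If there is a large gap below some row length $l$, a row move does it. (When $U_l$ is symplectic, first make a column move with $j=1$.)

Otherwise $E$ has many distinct row lengths. At each length $k\ge2$ there is a move with $j=1$ involving only $U_{k-2},U_{k-1},U_k$. Indeed, if neither $U_k$ nor $U_{k-1}$ is isotropic, then $U_k$ is orthogonal and $U_{k-1}=0$. Choose $r$ such moves at lengths pairwise at least $3$ apart. They can be made in $r!$ orders, so $T^rf=\om(Q_1)^rf$ gives $\varphi(E)\le(D/c)^r\varphi(M)/r!$. This suffices for large $r$.
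\end{proof}

\section{Row and column operators}

\subsection{Row operators}
Equip $\K=\F((z))$ with the involution $\bar z=-z$. Let $h$ be a nonsingular matrix over $O$ with $h^*=-\ep h$. Its cokernel, with the form $\operatorname{Res}y^*h^{-1}x$, is an object $\cok h$. Every object arises in this way, from $h=(z-X)J^{-1}$ with $J$ the matrix of the form. For $\Delta^*=-\ep\Delta$,
\begin{equation}\label{pert}
h^{-1}\Delta\equiv0 \bmod z\quad\Longrightarrow\quad h+\Delta=u^*hu,\ \text{ where } u=(1+h^{-1}\Delta)^{1/2}.
\end{equation}
The same argument applied to $h^{-1}$ shows that $\cok h$ determines $h$ up to congruence and unimodular summands.

Let $M=\cok h$, and let the square matrix $a$ present $N$. Then $N*M$ has the law of
\begin{equation}\label{matrix}
\cok\begin{bmatrix}0&0&a\\0&h&v\\-\ep a^*&-\ep v^*&b\end{bmatrix},
\end{equation}
where $v$ and $b=-\ep b^*$ are Haar-random matrices over $O$. Indeed, this law does not depend on the presentations. For $a=z-A$ and $h=(z-X)J^{-1}$, division with remainder makes $v$ and $b$ uniformly random constant matrices. We always denote by $\si=b+\ep v^*h^{-1}v$ the Schur complement.

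The nonzero $r\in\K$ with $\bar r=-\ep r$ fall into two \emph{classes} $\ka$ modulo norms. If $r\in\ka$, then $\ep/r\in-\ka$. Put $R^\ka_l=\cok(r)$ for $r\in\ka$ of valuation $l$. Border $h$ by one Haar-random row and column, put $M^+=\cok\bigl[\begin{smallmatrix}h&v\\-\ep v^*&b\end{smallmatrix}\bigr]$, and define
\[
\Ga^\ka_xg(M)=\E\bigl[\mathbf 1_{\{\si\in-\ka\}}\,x^{(|M|-|M^+|)/2}q^{|M^+|/2}g(M^+)\bigr].
\]
Here $|M^+|=|M|+\val\si$. If $\si\in-\ka$ and $a=z^k$ with $k>|M^+|$, then \eqref{matrix} splits as
\begin{equation}\label{onerow}
M^+\oplus R^\ka_{2k+|M|-|M^+|}.
\end{equation}
In particular, $\ka$ and the tower of $M$ determine the tower of $M^+$.

\subsection{Column operators}
Let $U$ have type $-\ep$. For $w:V\to U$ define $w^*$ by $\langle w^*u,v\rangle_V=\langle wv,u\rangle_U$; then $w^{**}=w$. Put $\psi_x(D)=x^{D/2}q^{D(D-1-\ep)/4}$. For a tower $\ka$ of type $-\ep$ define
\[
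\Theta^\ka_xg(M)=\sum_U\frac{\psi_x(|M|-\dim U)}{|G(U)|}\sum_{w:\,w^*w=X}g(U,ww^*),
\]
where $U$ runs over the spaces of that tower.

\subsection{Removing the largest letter}
We write $A^\ka_x$ for $\Ga^\ka_x$ or $\Theta^\ka_x$, according to the kind of $x$. These operators act on functions with values in $[0,\infty]$. A \emph{word} in $x$ is a composable product of them. The \emph{reduced} words are the following:
\begin{itemize}
\item the empty word and the words of length one;
\item $\Ga^\ka_x\Ga^{\ka'}_x$ with $\ka'\ne-\ka$;
\item $\Theta^\ka_x\Theta^{\ka'}_x$, when it connects two different towers.
\end{itemize}

\begin{proposition}\label{key}
The following hold for both kinds of letters.

{\rm(i)} $T_NA_x=\sum_{S\subset N}\om_x(S)A_xT_{N/S}$, and $A_xI_\rho=I_{\rho(\Pi_x\,\cdot)}A_x$ for every functional $\rho\ge0$.

{\rm(ii)} Let $x$ be the largest letter of its kind in $\om$, of multiplicity $d$. There are linear maps $\partial^\ka:\HH(\om)\to\HH(\om-\om_x)$ such that $f\ge\sum_\ka A^\ka_x\partial^\ka f$, and $\partial^\ka A^\ka_xg\ge g$ whenever $g\in\HH(\om-\om_x)$ and $A^\ka_xg$ is finite. If all $\partial^\ka f$ vanish, then $I_{-\om_x}f\ge0$.

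{\rm(iii)} For any $\om$ and $f\in\HH(\om)$, we have $A_yf(o)\le C\om(\Pi_y)f(o)$, locally uniformly in $y>0$. In the setting of {\rm(ii)}, if $f=A^\ka_xg\ne0$, then $A^{\ka'}_yf(M)\ge c(y-x)^{-d}$ as $y\downarrow x$, for some $\ka'$ and $M$.

{\rm(iv)} Let $W$ be a word in $x$ and $0\ne g\in\HH(\om)$. If $W$ is not reduced, $Wg$ is not finite. If $W$ is reduced and all letters of $\om$ of this kind are less than $x$, then $Wg$ is finite.
\end{proposition}

The proof is given in Sections \ref{srow} and \ref{scol}.

\begin{theorem}\label{cluster}
Let $x$ and $d$ be as in {\rm(ii)}. Every $f\in\HH(\om)$ is uniquely of the form
\[
f=\sum_W I_{\om_x}^{(d-|W|)/2}\,Wg_W,\qquad g_W\in\HH(\om-d\om_x),
\]
where $W$ runs over the reduced words of length $|W|\le d$ with $|W|\equiv d \pmod 2$. Every such sum lies in $\HH(\om)$.
\end{theorem}

\begin{proof}
By (ii), $A^\ka_x$ kills no nonzero eigenfunction. The two inequalities in (ii) then force $\partial^{\ka'}A^\ka_xg=g$ for $\ka'=\ka$, and $0$ otherwise. So $f$ is uniquely $f_0+\sum A^\ka_xg_\ka$ with all $\partial^\ka f_0=0$. Moreover, $f_0=I_{\om_x}f'$, where $f'\ge0$ has eigenvalue $\om-2\om_x$. If $d=1$, this eigenvalue vanishes on $\Pi_x$, so it is not a spectrum and $f'=0$.

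Conversely, let $d\ge2$ and $f=I_{\om_x}f'$ with $0\ne f'\in\HH(\om-2\om_x)$. By (i) and (iii),
\[
A_yf=\om_x(\Pi_y)\,I_{\om_x}A_yf'=O\bigl((y-x)^{1-d}\bigr)
\]
pointwise. By (iii) again, $f$ dominates no nonzero $A_xg$, so all $\partial^\ka f$ vanish. The same identity at $y=x$ shows that $A_xf$ is not finite.

Now decompose the $g_\ka$ by induction on $d$. Terms containing $I_{\om_x}$ have just been excluded, and (iv) says which other terms are allowed.
\end{proof}

\begin{definition}\label{marks}
List the letters of $\om$ as $x_1\ge x_2\ge\cdots$, rows first in case of a tie, with multiplicities $d_i$. A \emph{marking} is a composable sequence of reduced words $W_i$ in $x_i$, starting at the given tower, with $m_i=(d_i-|W_i|)/2\in\mathbb Z_{\ge0}$. The letter $x_i$ is \emph{essential} if $W_i$ is nonempty. Put
\[
\mathbf A_j=I_{\om_{x_1}}^{m_1}W_1\cdots I_{\om_{x_j}}^{m_j}W_j,\qquad\om^{(j)}=\om-\sum_{i\le j}d_i\om_{x_i}.
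\]
A function \emph{has this marking} if it lies in $\mathbf A_j\HH(\om^{(j)})$ for all $j$.
\end{definition}

A reduced column word is determined by the tower where it ends. This gives the description of marks in the introduction. When no letters are left, we use the next theorem, proved in Section \ref{splanch}.

\begin{theorem}\label{planch}
On each tower, $\HH(\pi_\gamma)$ is the ray spanned by $I_{\pi_{\gamma/2}}\delta$.
\end{theorem}

\section{Description of the ergodic measures}\label{sfinal}

\subsection{Final result}

\begin{lemma}\label{junction}
Let $W$ be a product of operators $A_x$ such that $W\delta$ is finite, all its letters satisfy $y/x\le\theta<1$, and $\sum y/x\le D$. Let $g\in\HH(\om')$ with $g(o)=1$, where $\om'(Q_1)\le Dy$ and all letters of $\om'$ are at most $\theta y$. Then the objects of dimension $n$ contribute at most $C\theta^{n/2}W\delta(o)$ to $Wg(o)$, with $C=C(q,D,\theta)$.
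\end{lemma}

\begin{proof}
Write $Wg(o)=\langle\tilde f,g\rangle$ for all $g\ge0$. Proposition \ref{key}(i) gives $\langle\tilde f,I_\rho g\rangle=\rho(\prod\Pi_x)\langle\tilde f,g\rangle$. By \eqref{cauchy} and \eqref{adj}, this means $\tilde f\in\HH(\sum\om_{q/x})$.

Apply Lemma \ref{sharp} to $(y/q)^{|M|/2}\tilde f$ and to $y^{-|M|/2}g$. We get $\tilde f(M)g(M)\le C(\theta+\eta)^{n}q^{\zeta(M)}\tilde f(o)$ for $|M|=n$. Both $q^{\zeta(M)}/|\Aut M|$ and the number of such $M$ are $e^{O(\sqrt n)}$. Take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key}(i), $\mathbf A_j$ is a positive multiple of $I_{\rho_j}W_1\cdots W_j$, where $\rho_j=\sum_{i\le j}m_i\om_{x_i}$.

(i) By Lemma \ref{face} and Theorem \ref{cluster}, an extreme function has a unique marked parameter. For existence, note that $\HH(\om)\ne0$ for every $\om$: it contains any limit point of the normalized functions $\mathbf A_jI_{\pi_{\gamma/2}}\delta$. So, given a marking, the cones $\mathbf A_j\HH(\om^{(j)})$ are nested nonzero faces of $\HH(\om)$.

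If $x_{j+1}<x_j$, or if $x_j$ is the last letter, this face is closed. Indeed, let $g_n\to g$ in the base of $\HH(\om^{(j)})$ and $\mathbf A_jg_n\to f$. Then $f\ge\mathbf A_jg$ by Fatou's lemma. Equality holds at the root by Lemma \ref{junction}, hence everywhere by \eqref{harn}. The same lemma keeps $\mathbf A_jg_n(o)$ bounded, and it is at least $\mathbf A_j\delta(o)>0$. The intersection of the faces is thus a nonzero closed face, and it contains an extreme ray.

(ii) Let $f$ be extreme with the given marking, and let $\rho=\lim\rho_j$. Since $I_{-\rho_j}f\ge0$ for all $j$, we have $f'=I_{-\rho}f\ge0$. This function is extreme in $\HH(\om-2\rho)$. Writing $f=\mathbf A_jg$, applying the same argument to $g$, and using Proposition \ref{key}(i), we obtain
\[
f'=W_1\cdots W_jg_j,\qquad g_j\in\HH\Bigl(\pi_\gamma+\sum_{i>j}|W_i|\,\om_{x_i}\Bigr).
\]
If there are finitely many essential letters, take $j$ beyond them. By Theorem \ref{planch}, $f$ is proportional to $I_{\rho+\pi_{\gamma/2}}W_1\cdots W_j\delta$.

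(iii) Keep this notation, with $f'(o)=1$. Let $y\to0$ along a sequence on which the sum in \eqref{sparse} is bounded, and let $j$ be the number of letters above $y$. Lemma \ref{junction} applies with fixed $D$ and $\theta$, and gives $1\le Cg_j(o)\,W_1\cdots W_j\delta(o)$. Since $g_j\ge g_j(o)\delta$, it follows that
\[
Cf'\ge f_j:=\frac{W_1\cdots W_j\delta}{W_1\cdots W_j\delta(o)}.
\]
Any limit point of the $f_j$ lies in $\HH(\om-2\rho)$, because $\gamma=0$. It is dominated by the extreme function $Cf'$, so it equals $f'$. Thus $f=I_\rho\lim f_j$, which depends only on the marked parameter.
\end{proof}

\subsection{Examples and remarks}

\begin{example}
For the symplectic group and $\beta_1=1$ there are four ergodic measures, with densities $\Theta^\ka_1\delta$. They live on the matrices $w^*w$, where $w$ takes values in one of the four anisotropic orthogonal spaces.
\end{example}

\begin{example}
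The Haar measure on pronilpotent matrices has $f\equiv1$ and $\alpha_i=t^{i-1}$. By definition, $\sum_\ka\Ga^\ka_{t^i}$ sends $t^{(i+1)|M|/2}$ to $t^{i|M|/2}$. So this measure is not ergodic, and by Theorem \ref{main}(iii) its components are indexed by sequences of classes. In the symplectic case, the mixing law is that of the classes of $-D_i/D_{i-1}$, where the $D_i$ are the leading principal minors of an infinite Haar-random Hermitian matrix over $O$.
\end{example}

\begin{remark}\label{generic}
Suppose the letters decay exponentially. Then $[0,2U]$ contains $O(U)$ of the points $-\log x_i$. Delete from $[U,2U]$ their neighbourhoods of a small fixed radius. At least half of the interval remains, and the sum in \eqref{sparse}, as a function of $-\log y$, has integral $O(U)$ there. So \eqref{sparse} holds.

Next, consider the $\om$ for which some $y<1/n$ satisfies $\gamma/y+\sum\min(x/y,y/x)<1/2$, the sum being over all nonzero $\alpha_i,\beta_i$. This set is open in $\Omega$. It is dense, since it contains all finitely supported points with $\gamma=0$. On the intersection of these sets, $\gamma=0$ and \eqref{sparse} holds.
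\end{remark}

\section{Proof of Proposition \ref{key} for rows}\label{srow}

\subsection{Two lemmas}

\begin{lemma}\label{product}
If $l>|M|+4|N|$, then $N*(R^\ka_l\oplus M)$ has the law of $R^\ka_{l+2|Ou|}\oplus\bigl((N/Ou)*M\bigr)$, where $u\in N$ is uniformly random.
\end{lemma}

\begin{proof}
In \eqref{matrix}, the basis vector of $R^\ka_l=\cok(r)$ pairs with the last block through a Haar-random row $u$. A unimodular change in the span of this vector and the first block turns $\binom au$ into $\binom{a'}0$, where $a'$ presents $N/Ou$. The new last vector has norm $c\bar cr$ with $\val c=|Ou|$.

Up to $O(z^l)$, the other basis vectors are orthogonal to it and have the matrix \eqref{matrix} of $(N/Ou)*M$. The inverse of that matrix is $O(z^{-|M|-2|N|})$. So the vector splits off, and \eqref{pert} removes the errors.
\end{proof}

Now let $f\in\HH(\om)$, $z^pM=0$, and $L>5p$. Let $N$ have exactly $m$ rows, all of length at least $L$, and take $a$ of size $m$. Call $E=N*M$ \emph{good} if it has $2m$ rows of length at least $L$. Put $B(N,M)=\E[f(E);\,E\text{ is not good}]$ and $\om_m(N)=\om(N)$. Let both vanish on modules with more than $m$ rows, and extend them linearly. Let $\vee$ denote the antipode of $\Sym$.

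\begin{lemma}\label{split}
If $\si\equiv0\bmod z^L$, then $E$ is good. Moreover,
\begin{equation}\label{inv}
\sum_{S\subset M}\om_m([N][S]^\vee)f(S^\perp/S)\ \ge\ \sum_{S\subset M}B([N][S]^\vee,S^\perp/S).
\end{equation}
\end{lemma}

\begin{proof}
The lower right $2\times2$ block of \eqref{matrix} is congruent to $h\oplus\si$ by a matrix with denominator $z^p$. Comparing elementary divisors shows that a good $E$ has $\si\equiv0\bmod z^{L-2p}$. Assume this congruence. Then the image $S$ of $v:O^m\to M$ is isotropic. Let $\iota$ be the matrix of the inclusion of $\ker v$ in $O^m$. We claim that
\begin{equation}\label{splitE}
E\cong(S^\perp/S)\oplus\cok H,\qquad H=\begin{bmatrix}0&a\iota\\-\ep(a\iota)^*&\iota^*\si\iota\end{bmatrix}.
\end{equation}
Indeed, over $\K$ the block $h$ splits off. The lattice meets the complement in a lattice with matrix $H$. Its projection to the block has a matrix $h_S$ with $\cok h_S=S^\perp/S$. In a suitable basis, the whole matrix is therefore
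\[
\begin{bmatrix}H&HY\\Y^*H&h_S+Y^*HY\end{bmatrix},\qquad Y=O(z^{-p}).
\]
Since $H=O(z^{3p+1})$ and $h_S^{-1}=O(z^{-p})$, the second block splits off, and \eqref{pert} gives \eqref{splitE}.

Thus $E$ is good exactly when $\iota^*\si\iota\equiv0\bmod z^L$. Given $v$ with isotropic image, $\si$ is Haar-random, and $\si\mapsto\iota^*\si\iota$ multiplies volumes by $q^{-m|S|}$. Given $S$, the module $N'=\cok(a\iota)$ is a uniformly random extension of $N$ and $S$ conditioned to have $m$ rows. That condition has probability $q^{-m|S|}$ times the number of surjections $O^m\to S$. Hence
\[
\om_m(N)f(M)-B(N,M)=\sum_S\Psi([N][S],S^\perp/S),
\]
where $\Psi(N',M')=q^{-m|M'|}\E[f((N'*0)\oplus M');\,N'*0\text{ is good}]\ge0$, extended like $B$. Inverting this relation with the antipode shows that the two sides of \eqref{inv} differ by $\Psi(N,M)$.
\end{proof}

\subsection{Proof of the proposition}
(i) Border \eqref{matrix} by a new vector, which pairs with the first block through a Haar-random column $u$. A unimodular change turns $(a\ u)$ into $(a'\ 0)$ and leaves the other random entries Haar-distributed. The result is $(N/Ou)*M^+$, and comparing determinants shows that the class of $\si$ is unchanged. So $T_N\Ga_x=\E_u\bigl[x^{|Ou|}q^{|N/Ou|}\Ga_xT_{N/Ou}\bigr]$, which is the first formula.

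For the second, let $\Lambda$ be the lattice with matrix $h$. A bordering is a lattice $\Lambda+O(y+\mathbf e)$, where $y\in\Lambda^\vee/\Lambda$ ($\Lambda^\vee$ is the dual lattice) and $\mathbf e\perp\Lambda$ has norm $\si$. Its weight in $\Ga_x$ is $q^{-|M|/2}x^{-\val\si/2}d^\times\si$, where $d^\times\si$ is invariant under multiplication by norms.

An integral overlattice of it has the form $\Lambda'+O(y'+z^{-j}\mathbf e)$, so it is a bordering of an overlattice $\Lambda'$ of $\Lambda$. Put $S=\Lambda'/\Lambda$. The ratio of the two weights is $q^{-|S|}x^{-j}$. For a fixed overlattice and fixed $j$, there are $q^{|S|}$ choices of $y$, and the quotient is a uniformly random extension of $C_j$ by $S$. This gives the second formula.

(ii) Put $\om'=\om-\om_x$ and $s_k=x^{-k}\om(Q_k)$. Then
\[
s_k\sim(1-t)\sum_{j\le k}x^{-j}\om'(Q_j)\sim Ck^{d-1}.
\]
Fix a Banach limit and define
\[
\partial^\ka f(M)=q^{-|M|/2}\LIM_l\ x^{-l/2}f(R^\ka_l\oplus M)/s_{\lfloor l/2\rfloor}.
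\]
The sequence is bounded, by a row move. Lemma \ref{product} gives $\om(N)\partial^\ka f=\sum_S\om_x(S)T_{N/S}\partial^\ka f$, so $\partial^\ka f\in\HH(\om')$ by induction on $|N|$.

In $f(M)=\E f(C_k*M)/\om(Q_k)$, keep the event $\val\si<L$, use \eqref{onerow}, and take the Banach limit. Letting $L\to\infty$ gives $f\ge\sum\Ga^\ka_x\partial^\ka f$. If both $\partial^\ka f$ vanish, each such event contributes zero, so $\LIM_kB(C_k,M)/\om(Q_k)=0$ for every $M$. Dividing \eqref{inv} with $N=C_k$ by $\om(Q_k)$ then gives $I_{-\om_x}f\ge0$ in the limit.

Finally, border $R^\ka_l\oplus M$. With probability $(1-t)t^j$, the new vector pairs with $R^\ka_l$ with valuation $j$. If $2j<l-|M|$, then by \eqref{pert} the result has the law of $C_j*M$, and $\si\in-\ka$. Therefore
\begin{equation}\label{rowlow}
\Ga^\ka_xg(R^\ka_l\oplus M)\ge(1-t)x^{l/2}q^{|M|/2}g(M)\sum_{2j<l-|M|}x^{-j}\om'(Q_j).
\end{equation}
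Hence $\partial^\ka\Ga^\ka_xg\ge g$.

(iii) At a root, $v\ne0$ in $\cok h$ forces $\val\si=-1$, while $v=0$ gives $o^+=o\oplus\cok(\si)$. So, apart from finitely many terms,
\begin{equation}\label{rowroot}
\Ga^\ka_yf(o)=c\sum_ly^{-l/2}f(o\oplus R^{-\ka}_l).
\end{equation}
A row move gives the upper bound, and \eqref{rowlow} gives the lower bound.

(iv) Words of length one are covered by (iii). By \eqref{rowlow} and \eqref{rowroot}, $\Ga^\ka_x\Ga^{-\ka}_xg$ is not finite. Let $\ka'\ne-\ka$. A bordering of $o\oplus R_l^{-\ka}$ with $\val\si<-1$ has $\si\in\ka$, so it does not contribute to $\Ga^{\ka'}_x$. For $y$ slightly less than $x$ we get
\[
\Ga^{\ka'}_xg(o\oplus R_l^{-\ka})\le C\,\Ga^{\ka'}_yg(o\oplus R_l^{-\ka})\le C'y^{l/2},
\]
and \eqref{rowroot} converges.

It remains to show that $\Ga^{\ka_1}_x\Ga^{\ka_2}_x\Ga^{\ka_3}_xg$ is not finite. Hermitian forms over $\K$ are classified by dimension and discriminant \cite{Ja}. So $\langle-\ka_1,-\ka_2,-\ka_3\rangle$ is the sum of a hyperbolic plane and some $\langle-\ka\rangle$. Border $M=o\oplus R^\ka_l$ three times, with $l\ge1$ fixed.

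With positive probability, $v_1=v_3=0$ in $M$, $v_2$ generates $R^\ka_l$, and the entry $\si_{13}$ of the Schur complement is a unit. If also $\si_{11},\si_{12}$ are small, the final object is $o$ and $\det\si$ has the required class. The remaining conditions are
\[
\si_{11}\in-\ka_1,\qquad\si_{22}+\ep\si_{12}\bar\si_{12}/\si_{11}\in-\ka_2 .
\]
Since a binary form represents both classes, they hold on a nonempty open set. They are preserved by $(\si_{11},\si_{12})\mapsto(z\bar z\si_{11},z\si_{12})$. This map multiplies the probability by $q^{-2}$. It multiplies the weight by $q^2$, because both intermediate objects gain two dimensions. So infinitely many disjoint events contribute the same positive amount. \qed

\section{Proof of Proposition \ref{key} for columns}\label{scol}

\subsection{Three formulas}
The \emph{descent} of $M$ is $V/\ker X$ with the form $(x,y)\mapsto\langle Xy,x\rangle$. By Witt's theorem, a tower has at most one object $\LL_nM'$ of dimension $n$ with descent $M'$, and it exists for large $n$ of the right parity. For $f\in\HH(\om)$ put
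\[
F_n(M')=\frac{f(\LL_nM')}{\psi_x(n-|M'|)},\qquad s_m=x^{-m}\om(Q_{(1^m)}).
\]

The extensions of $M$ by $\F^m$ correspond to the forms on $V\oplus\F^m$ that extend $\langle Xy,x\rangle$. Such a form is a surjection $(w,w'):V\oplus\F^m\to U$ with $w^*w=X$, taken up to $G(U)$. The descent of the extension is $(U,ww^*)$. Counting the maps $w'$ turns $T_{\F^m}f=\om(\F^m)f$ into
\begin{equation}\label{colmain}
s_mf(M)=\sum_U\frac{\psi_x(|M|-\dim U)}{|G(U)|}\sum_{w^*w=X}\frac{(t;t)_m}{(t;t)_{m-c(w)}}F_n(U,ww^*).
\end{equation}
Here $n=|M|+2m$, the corank $c(w)$ is at most $m$, and $U$ runs over all spaces of type $-\ep$.

We use the following count. Let $Y$ be an $r$-dimensional space with a possibly degenerate form. Let a subspace $Y_0$ of codimension $j$ be isometrically embedded in a nondegenerate space of dimension $u\ge2r$. The embedding extends to $Y$ in $q^{ju-p}(1+O(q^{r-u/2}))$ ways, where $q^p$ is the number of forms on $Y$ extending that of $Y_0$. This is seen by adding one vector at a time, subject to linear conditions and at most one quadratic condition.

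\emph{Large $V$.} Let $M=\LL_nM'$. Consider the maps $w$ whose image is $S^\perp$ with $S$ isotropic of dimension $j$. Then $w^*$ embeds $U/S$ in $V$, extending the embedding of $M'$, and $ww^*$ is an extension of $M'$ by $\F^j$. By the count, these maps contribute to $\Theta_xg(M)$ the amount
\begin{equation}\label{largeV}
\psi_x(n-|M'|)\,x^{-j}\frac{t^{j(j-1)/2}}{(t;t)_j}\,T_{\F^j}g(M')\bigl(1+O(q^{|M'|+j-n/2})\bigr).
\end{equation}

\emph{Large $U$.} Fix $M$ and $K\subset\ker X$. Put $K_0=K\cap K^\perp$, $k_1=\dim K/K_0$ and $M_K=K^\perp/K_0$. If $\ker w=K$ and $\dim U=u$, then $(U,ww^*)=\LL_uM_K$. Define $G_u$ from $g$ as $F_n$ is defined from $f$. By the count, these maps contribute to $\Theta_yg(M)$ an amount
\begin{equation}\label{largeU}
\asymp(x/y)^{u/2}q^{-uk_1/2}G_u(M_K).
\end{equation}
If $K$ is isotropic and $y=x$, this amount is $\om_x(K)(1+O(q^{-u/2}))$ times the one for the pair $(M_K,0)$.

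\subsection{Proof of the proposition}
(i) The quantity $T_N\Theta_xg(M)$ is a sum over maps $w=(w_1,w_0,w_2)$ on $N\oplus V\oplus N^*$. The image $S$ of $w_1$ is isotropic, and $K=\ker w_1$ is killed by $z$. The map $w_0$ takes values in $S^\perp$, and $w_2$ is determined modulo $S^\perp$. Put $U'=S^\perp/S$, and let $\bar w_0:V\to U'$ be the induced map. As $w_2$ varies, $ww^*$ has the law of $(N/K)*(U',\bar w_0\bar w_0^*)$.

Let $k=|K|$, $s=|N|-k$ and $u'=\dim U'$. There are $|G(U)|\,|G(U')|^{-1}q^{-su'-s(s+\ep)/2}$ maps $w_1$, then $q^{s|M|}$ lifts of $\bar w_0$, and $q^{|N|(u'+s)}$ maps $w_2$. After division by $q^{\dim\mathfrak n}$, the coefficient of $\Theta_xT_{N/K}$ is
\[
q^{-kD-k(k-\ep)/2}\,\psi_x(D+2k)/\psi_x(D)=\om_x(K),\qquad D=|M|-u'.
\]
This is the first formula. The substitution $w\mapsto w^*$ shows that the adjoint of $\Theta_x$ is $\Theta_{q/x}$. So the second formula follows from the first by \eqref{adj} and \eqref{cauchy}.

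(ii) With $\om'=\om-\om_x$ we have $s_m\sim\sum_{j\le m}x^{-j}\om'(e_j)\sim Cm^{d-1}$. Let $\partial^\ka f$ be the restriction of $\LIM_nF_n/s_{\lfloor n/2\rfloor}$ to the tower $\ka$. It is finite, by a column move. Formula \eqref{colmain} gives $f\ge\sum\Theta^\ka_x\partial^\ka f$. Summing \eqref{largeV} over $j\le n/2-\sqrt n$ gives, for $g\in\HH(\om')$ and $f=\Theta^\ka_xg$,
\begin{equation}\label{collow}
F_n(M')\ge(1-o(1))\,s_{\lfloor n/2\rfloor}\,g(M').
\end{equation}
Hence $\partial^\ka\Theta^\ka_xg\ge g$.

Next take $m=1$ and $M=\LL_nM'$ in \eqref{colmain}. The maps whose image is a nondegenerate hyperplane have relative weight $O(q^{-n/2})$. The others are covered by \eqref{largeV} with $j=0,1$. In the limit, $T\partial^\ka f=\om'(Q_1)\partial^\ka f$. So $\partial^\ka f$ is a mixture of eigenfunctions. Since $\Theta^\ka_x\partial^\ka f\le f$, part (i) and Lemma \ref{face} show that almost all of them have spectrum $\om'$.

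Suppose now that all $\partial^\ka f$ vanish. In \eqref{colmain} divided by $s_m$, the terms with $u=\dim U\le L$ then have Banach limit zero. Moves in columns $2$ and $1$ give
\[
\varphi(\LL_n\LL_uM_K)\le Cu^{d-1}s_mx^{n/2}.
\]
By \eqref{largeU}, the terms with $u>L$ and $k_1>0$ total $O(\sum_{u>L}u^{d-1}q^{-u/2})$.

For isotropic $K$, the number $m-c(w)=(n+|M_K|)/2-u$ depends only on $n,u,M_K$. So the remaining terms equal $(1+O(q^{-L/2})+o(1))\,I_{\om_x}H_{n,L}(M)$, with functions $H_{n,L}\ge0$ independent of $M$. Take the Banach limit in $n$, and then a limit point as $L\to\infty$. This gives $f=I_{\om_x}H$ with $H\ge0$.

(iii) The upper bound follows from \eqref{largeU} and a column move. The lower bound follows from \eqref{largeU} with $K=0$ and \eqref{collow}.

(iv) Words of length one are covered by (iii). Let $f=\Theta_xg$ be finite. At a root $o$, every $K\ne0$ has $k_1>0$. So by \eqref{largeU}, $\Theta_xf(o)$ is finite exactly when $\sum_nF_n(o)$ converges.

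If $g$ lives on the tower of $o$, this series diverges by \eqref{largeV} with $j=0$. Every word of length three contains such a pair, since there is only one symplectic tower.

Let $g$ live on another tower, with all column letters less than $x$. Then $s_m$ converges exponentially fast. So does the series $\Theta_xg(M)$, because $\Theta_yg$ is finite for some $y<x$. Summing \eqref{largeV} over $j\le n/8$ shows that \eqref{collow} has error $O(e^{-cn})$, uniformly for $|M'|\le n/8$.

Therefore the terms of \eqref{colmain} in the tower of $g$ exhaust the left side up to $O(e^{-cn})$. Taking for $M$ a fixed object with descent $o$, we conclude that $F_n(o)=O(e^{-cn})$. \qed

\section{Proof of Theorem \ref{planch}}\label{splanch}

Let $f\in\HH(\pi_\gamma)$ with $f(o)=1$, and let $s\le\gamma/2$ be the largest number with $I_{-\pi_s}f\ge0$. If $s=\gamma/2$, then $I_{-\pi_s}f\in\HH(0)$, and we are done. Otherwise replace $f$ by $I_{-\pi_s}f$ and rescale. It thus suffices to prove the following claim: if $\om=\pi_1$ and $f\in\HH(\om)$, then $I_{-\pi_s}f\ge0$ for some $s>0$.

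We shall apply \eqref{inv} to a rectangle whose height is a small fixed fraction of its width.

\subsection{Three lemmas}
Put $\mathsf S_\xi=\det[Q_{\xi_i-i+j}]$. Then $\om(Q_k)=1/k!$, and for a partition $\xi$ the value $\om(\mathsf S_\xi)$ is the inverse product of its hook lengths. The Kostka--Foulkes polynomials $K_{\xi\lambda}(t)$ are nonnegative \cite[Ch.~III, \S6]{Mac}. Together with the Pieri rule, this gives
\begin{equation}\label{hook}
\om(\mathsf S_\lambda)\le\om(Q_\lambda)\le\prod_i1/\lambda_i!\,.
\end{equation}

\begin{lemma}\label{onelong}
There is $\theta<1$ such that $f(R^\ka_l\oplus M)\le C_M\theta^l/\lfloor l/2\rfloor!$ for all $M,\ka,l$.
\end{lemma}

\begin{proof}
By the term $u=0$ in Lemma \ref{product}, we may assume that $M$ is a root. Let $j=\lfloor\eta l\rfloor$ with $\eta<1/20$, and let $l$ be large. The constants $C$ do not depend on $\eta$ or $l$.

Extend by the module with three rows of length $j$. By \eqref{hook} and Lemma \ref{product}, some outcome $R^\ka_{l+2i}\oplus E$ with $i\le j$ satisfies
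\[
f(R^\ka_l\oplus M)\le C^jj!^3f(R^\ka_{l+2i}\oplus E)\le C^j\frac{j!^3}{i!}f(R^\ka_l\oplus E).
\]
The second inequality is Lemma \ref{product} for $C_i$. The object $E$ has at most eight rows, two of them of length at least $j$.

Reduce these two rows to cyclic summands of a common length $j'\in\{j-1,j\}$. A binary orthogonal space represents both classes. So some isotropic $S$ reduces $E$ to $M_1=R^{-\ka}_{j'}\oplus o$, and $|S|=5j/2-i+O(1)$. The class of $S*M_1$ depends on boundedly many entries modulo $z^{Cj}$, so it equals $E$ with probability at least $C^{-j}$. Also $\om(S)\le C^j/|S|!$ by \eqref{hook}. Hence
\[
f(R^\ka_l\oplus E)\le C^jf(R^\ka_l\oplus M_1)/|S|!\,.
\]

Finally, let $2k=l+j'$. Then $C_k*o\cong R^\ka_l\oplus M_1$ if $v=0$ in $o$, $\val\si=j'$ and $\si\in-\ka$. So $f(R^\ka_l\oplus M_1)\le C^j/k!$. Altogether,
\[
f(R^\ka_l\oplus M)\le\frac{C^jj!^3}{i!\,|S|!\,k!}\le\frac{C^j\lceil j/2\rceil!}{k!}\le\frac{(C\sqrt\eta)^j}{\lfloor l/2\rfloor!}.
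\]
Take $\eta$ small.
\end{proof}

\begin{lemma}\label{rect}
There are $\eta>0$ and integers $m=m(k)\ge\eta k$ such that the modules $R=(C_k)^m$ satisfy $B([R][S],M)=o(\om(R))$ as $k\to\infty$, for all fixed $S,M,L$.
\end{lemma}

\begin{proof}
Put $u_m=k!^m\om(Q_{(k^m)})$. By \eqref{hook}, $\binom{k+m}m^{-m}\le u_m\le1$. Let $m_1=\lfloor\eta k\rfloor$. For some $m\in(m_1,2m_1]$ we then have
\[
u_m/u_{m-1}\ge\binom{k+2m_1}{2m_1}^{-2}\ge\theta^k,
\]
provided $\eta$ is small. Choose this $m$.

The upper left block of the inverse of \eqref{matrix} is $\pm(a^*)^{-1}\si a^{-1}$. So if all rows of $N$ have length at least $k$, an extension that is not good has a row longer than $2k-L$. For $N=R$ and large $k$, such a row occurs only if $\si\not\equiv0\bmod z^L$. Since extension by $[R][S]$ is $R*(S*M)$, it suffices to bound
\[
b_k=\E[f(R*M);\ \si\not\equiv0\bmod z^L]
\]
for each fixed $M$.

The substitution $(v,b)\mapsto(vg,g^*bg)$, with $g\in GL_m(O)$, preserves the measure and the object $R*M$. If $\si\not\equiv0\bmod z^L$ and $g$ is Haar-random, then $\val(g^*\si g)_{11}\le L$ with probability at least $(1-t)^2$. To see this, use the leading coefficient of $\si$ if it is symmetric, and the next order if it is alternating. So $b_k\le C\,\E[f(R*M);\val\si_{11}\le L]$.

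Now $R*M$ is $(C_k)^{m-1}*(C_k*M)$, conditioned on the splitting of the extension of the two modules. That event has probability $q^{-k(m-1)}$. Therefore
\[
\frac{b_k}{\om(R)}\le C\,\frac{u_{m-1}}{u_m}\,k!\ \E[f(C_k*M);\val\si\le L]\le Ck^C\theta^{-k}\theta^{2k},
\]
by \eqref{onerow} and Lemma \ref{onelong}.
\end{proof}

\begin{lemma}\label{rate}
If $N$ has $m$ rows, then
\[
\om_m(Q_1[N])\ge(1-t)\bigl(1-e^{-m^2/(|N|+m^2)}\bigr)\om(N).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the type of $N$. The only term of $Q_1Q_\mu$ with $m+1$ rows is $Q_{(\mu,1)}$. The formula $Q_\lambda=\prod_{i<j}(1-tR_{ij})^{-1}\mathsf S_\lambda$ with raising operators $R_{ij}$ \cite[Ch.~III, \S6]{Mac} gives
\[
Q_\mu=\sum_\xi K_{\xi\mu}(t)\mathsf S_\xi,\qquad Q_{(\mu,1)}=\sum_\xi K_{\xi\mu}(t)\Bigl(\mathsf S_{(\xi,1)}+t\sum_{i\le m}\mathsf S_{\xi+\mathbf e_i}\Bigr).
\]
Here $\xi$ runs over weakly decreasing vectors in $\mathbb Z^m$, and $K_{\xi\mu}$ is defined by adding a large constant vector to both indices.

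The bracket vanishes if $\xi_m\le-2$. If $\xi_m=-1$, it is $(t-1)\mathsf S_{\xi+\mathbf e_m}$, on which $\om$ is nonpositive. If $\xi_m\ge0$, its value is $(r+t(1-r))\om(\mathsf S_\xi)$, where by the hook formula
\[
r=\prod_{i\le m}\Bigl(1-\frac1{\xi_i+m-i+1}\Bigr)\le e^{-m^2/(|N|+m^2)}.
\]
Subtracting from $\om(Q_1Q_\mu)=\om(Q_\mu)$ gives the lemma.
\end{proof}

\subsection{End of the proof}
For $p>0$, let $\mathcal R$ be the set of functionals $\rho$ with $\rho(1)=1$ such that, for all $N,N',M$,
\begin{gather*}
0\le\rho([N][N'])\le\om(N)\rho(N'),\qquad\rho(Q_1[N])\ge p\,\rho(N),\\
\sum_{S\subset M}\rho([N][S]^\vee)f(S^\perp/S)\ge0 .
\end{gather*}
Take a limit point, as $k\to\infty$, of the functionals $\om_m([R]\,\cdot)/\om(R)$. It clearly satisfies the first condition. It satisfies the second for some $p=p(\eta)>0$, by Lemma \ref{rate}. It satisfies the third by \eqref{inv} and Lemma \ref{rect}. So $\mathcal R$ is nonempty.

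The set $\mathcal R$ is compact and convex, and $\rho\mapsto\rho(Q_1\,\cdot)/\rho(Q_1)$ maps it continuously into itself. By the Schauder--Tychonoff theorem, some $\rho\in\mathcal R$ has $\rho(Q_1\,\cdot)=s\rho$ with $s\ge p$.

By Matveev's theorem, $\rho$ is a mixture of spectra taking the value $s$ at $Q_1$. Since $\rho\le\om$, both $\rho(Q_k)$ and $\rho(e_k)$ decay faster than any exponential. So almost all of these spectra have no letters, and $\rho=\pi_s$. The third condition with $N=0$ now says $I_{-\pi_s}f\ge0$. This proves the claim and Theorem \ref{planch}. \qed

\begin{thebibliography}{AESW}

\bibitem[AESW]{AESW} M. Aissen, A. Edrei, I. J. Schoenberg, A. Whitney, On the generating functions of totally positive sequences. Proc. Nat. Acad. Sci. USA 37 (1951).

\bibitem[CO1]{CO1} C. Cuenca, G. Olshanski, Infinite-dimensional groups over finite fields and Hall--Littlewood symmetric functions. arXiv:2102.01947.

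\bibitem[CO2]{CO2} C. Cuenca, G. Olshanski, Mackey-type identity for invariant functions on Lie algebras of finite unitary groups and an application. arXiv:2206.07320.

\bibitem[CO3]{CO3} C. Cuenca, G. Olshanski, Hall--Littlewood-positive harmonic functionals on the algebra of symmetric functions. arXiv:2604.04824.

\bibitem[GKV]{GKV} V. Gorin, S. Kerov, A. Vershik, Finite traces and representations of the group of infinite matrices over a finite field. Adv. Math. 254 (2014).

\bibitem[Hi]{Hi} Y. Hironaka, Spherical functions of hermitian and symmetric forms I. Japan. J. Math. 14 (1988).

\bibitem[Ja]{Ja} R. Jacobowitz, Hermitian forms over local fields. Amer. J. Math. 84 (1962).

\bibitem[Ke]{Ke} S. Kerov, Asymptotic representation theory of the symmetric group and its applications in analysis. Amer. Math. Soc., 2003.

\bibitem[Ki]{Kim} D. Kim, On the Betti numbers of Springer fibers for classical types. arXiv:1810.01034.

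\bibitem[KP]{KP} H. Kraft, C. Procesi, On the geometry of conjugacy classes in classical groups. Comment. Math. Helv. 57 (1982).

\bibitem[Ku]{Ku} S. Kudla, On the local theta-correspondence. Invent. Math. 83 (1986).

\bibitem[Mac]{Mac} I. G. Macdonald, Symmetric functions and Hall polynomials, 2nd ed. Oxford Univ. Press, 1995.

\bibitem[Mat]{Mat} K. Matveev, Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture. Ann. of Math. 189 (2019).

\bibitem[SVP]{SVP} J. Shen, R. Van Peski, Non-Archimedean GUE corners and Hecke modules. arXiv:2412.05999.

\bibitem[SS]{SS} T. A. Springer, R. Steinberg, Conjugacy classes. In: Lecture Notes in Math. 131, Springer, 1970.

\end{thebibliography}

\end{document}
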